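\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}}

\title{Online Stochastic Matching: Beating $1-\frac1e$ Without Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online bipartite matching with arrivals drawn independently from a
known distribution. Feldman, Mehta, Mirrokni and Muthukrishnan proved that
their {\em two suggested matchings} algorithm has approximation ratio
$(1-\frac{2}{e^2})/(\frac43-\frac{2}{3e})\approx 0.67$ with high probability,
and that this constant is tight for the algorithm. We give a short proof of
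the whole theorem.

The algorithm is guided by a maximum flow. The hard part of its analysis is
an upper bound on the offline optimum, which was obtained by modifying a
minimum cut, transferring it to the random graph, and counting its edges case
by case. Our proof uses no cut. We add the edge probabilities of the optimum
to the flow, and restore feasibility by subtracting weights given by a
one-line recurrence. Since the flow was maximum, we must subtract at least as
much as we added. The constant comes from a bound on the sum of three
consecutive weights.
\end{abstract}

\section{Introduction}

Online matching is a basic model for allocating resources to requests that
cannot wait. In the usual vocabulary, which comes from Internet advertising,
the problem is the following.

\medskip
\noindent{\em (Online Stochastic Matching)} A bipartite graph joins ads to
impression types. Impressions arrive one at a time, and their types are drawn
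independently from a known distribution. Each impression must at once be
given to an unused ad adjacent to its type, or be discarded. The aim is to use
as many ads as possible. \hfill\qed

\medskip
When an adversary chooses the arrivals, the best possible ratio is
$1-1/e$, as shown by Karp, Vazirani and Vazirani~\cite{KVV}. Feldman, Mehta,
Mirrokni and Muthukrishnan~\cite{FMMM} were the first to do better with a
known distribution, assuming that each type is expected an integer number of
times. Their {\em two suggested matchings} (TSM) algorithm is easy to state,
and its expected gain is easy to compute. Most of their proof goes into
comparing that gain with the offline optimum.

Does the comparison need to be hard? We show that it does not.

\subsection{Our Results and Techniques.}
We reprove the main theorem of~\cite{FMMM}, for the same algorithm and with
the same constant $\alpha\approx0.67029$.
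\begin{itemize}
\item Whichever maximum flow it uses, TSM achieves ratio $\alpha-\epsilon$
with probability $1-e^{-\Omega(n)}$ on $n$ arrivals, provided the optimum is
$\Omega(n)$.
\item The constant $\alpha$ cannot be improved for TSM.
\end{itemize}

TSM is guided by a largest subgraph $H$ of maximum degree two, found as a
maximum flow. To bound the optimum, the original proof takes the reachability
cut of this flow and moves vertices until the crossing edges form a matching.
It then transfers the cut to the random graph and moves vertices again.
Finally it counts the crossing edges on each kind of component of $H$, with
cases modulo~$3$, and minimizes over the classes of ads.

We replace these steps by one exchange argument. Let $x$ record how likely
the optimum is to use each edge. Adding $x$ to the flow can overload only the
edges of $H$ and the vertices where two of them meet. To remove the overload,
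walk along each path or cycle of $H$ and subtract from its $j$th edge the
amount
\[
 w_j=\max\{x_j,\;1-w_{j-1}\}.
\]
The result is a feasible flow, so it is no larger than $H$. Thus the expected
optimum is at most the sum of the $w_j$. Among any three consecutive weights,
two add up to exactly $1$, and the third is at most about $1-1/e$. So the
optimum gets about $\frac13(2-\frac1e)$ per edge of $H$ at most, while TSM
gets $\frac12(1-\frac2{e^2})$. The quotient is $\alpha$, and the ends of
paths only help the algorithm.

Comparing a maximum flow with a perturbation of itself is a standard device.
What we contribute is this particular perturbation and its recurrence. The
algorithm, the matching probabilities of individual ads, the use of bounded
differences and the tight instance all come from~\cite{FMMM}. We prove
everything we need about them. The only results we quote are flow integrality
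and McDiarmid's inequality.

\subsection{Other Related Work.}
The closest work is that of Manshadi, Oveis Gharan and Saberi~\cite{MOS},
from whom we take the vector $x$ and its constraints~\eqref{eq:x}. Haeupler,
Mirrokni and Zadimoghaddam~\cite{HMZ} use the same constraints in a linear
program. The non-adaptive algorithm of~\cite{MOS} has ratio $0.684$, and its
analysis is the shortest earlier route past that of~\cite{FMMM} known to us.
It estimates $x$ by simulation, decomposes $x$ into matchings and samples two
of them. The proof uses further constraints on sets of edges at an ad, and
ends with a nonlinear minimization that is checked numerically. It gives no
bound for TSM. In our proof $x$ is never computed or decomposed, and no
optimization problem has to be solved.

Other algorithms have better ratios. Bahmani and Kapralov~\cite{BK} reach
$0.699$ by rebalancing the TSM flow on the two sides of the minimum cut.
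Jaillet and Lu~\cite{JL} reach $1-2/e^2$, and Brubach, Sankararaman,
Srinivasan and Xu~\cite{BSSX} reach $0.7299$. For arbitrary arrival rates,
D\"utting, Feldman and Molina~\cite{DFM} recently obtained the asymptotically
optimal ratio $1-e/e^e\approx0.8206$, with an algorithm that does not run in
polynomial time. We do not improve any of these ratios.

\section{Preliminaries}

An instance consists of a bipartite graph $G=(A,I,E)$ on ads $A$ and types
$I$, and a positive integer $e_i$ for each type $i$. There are $n=\sum_ie_i$
independent arrivals, each of type $i$ with probability $e_i/n$. We write
$\ALG$ for the number of ads that TSM uses, and $\OPT$ for the size of a
maximum matching between the ads and the impressions that arrived.

As in~\cite{FMMM}, the algorithm first splits each type $i$ into $e_i$ copies
with the same neighbors, and labels each arrival of type $i$ with a uniformly
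random copy. This does not change $\OPT$, and the labels are independent and
uniform. From now on, therefore, there are $n$ equally likely types. The
number $N_i$ of arrivals of type $i$ satisfies $\Ex[N_i]=1$ and
\[
 q:=\Pr[N_i\ge1]=1-(1-\tfrac1n)^n=1-\tfrac1e+O(\tfrac1n),
 \qquad q>\tfrac12 .
\]
All constants in $O(\cdot)$ are absolute. For a vector $z$ indexed by $E$, we
write $|z|$ for the sum of its entries and $z(v)$ for the sum over the edges
at a vertex $v$.

\begin{fact}[McDiarmid~\cite{McD}]\label{fact:mcd}
Let $Z$ be a function of $n$ independent random variables that changes by at
most $d$ when any one of them is changed. For $t>0$, each of the events
$Z\le\Ex[Z]-t$ and $Z\ge\Ex[Z]+t$ has probability at most
$e^{-2t^2/(d^2n)}$.
\end{fact}

\section{``Two Suggested Matchings'' (TSM) Algorithm: A Short Analysis}

\begin{theorem}[Feldman, Mehta, Mirrokni and Muthukrishnan~\cite{FMMM}]
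\label{thm:main}
Let
\[
 \alpha=\frac{1-\frac{2}{e^2}}{\frac43-\frac{2}{3e}}\approx0.67029 .
\]
Fix $\epsilon>0$. On every instance and for every choice of integral maximum
flow, with probability $1-e^{-\Omega(n)}$, TSM satisfies
$\ALG/\OPT\ge\alpha-\epsilon$ as long as $\OPT=\Omega(n)$.\footnote{The
statement in the arXiv version of~\cite{FMMM} has the sign of $\epsilon$
reversed. This is a misprint, and the proof there gives the inequality stated
here.} Moreover, there is a family of instances with $n\to\infty$, each with a
choice of maximum flow, on which $\Ex[\ALG/\OPT]\le\alpha+o(1)$.
\end{theorem}

\subsection{The Algorithm.}
Join a source to every ad and every type to a sink, with capacity $2$, and
direct the edges of $G$ from ads to types, with capacity $1$. A flow in this
network amounts to a vector $y\in[0,1]^E$ with $y(v)\le2$ for every vertex
$v$ of $G$, and its value is $|y|$. Because the capacities are integers, some
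maximum flow is integral~\cite{FF}. TSM finds one. Let $H\subseteq E$ be the
edges that it uses, so that
\begin{equation}\label{eq:max}
 |y|\le|H|\qquad\text{for every flow $y$, integral or not.}
\end{equation}
The edges of $H$ form vertex-disjoint paths and cycles. Let $p$ be the number
of paths. Since there are $n$ types, $p\le|H|\le2n$.

The edges of $H$ are colored blue and red. The colors alternate along each
component, and a path of odd length has blue at both ends. There is one
exception: on a path with types at both ends, the first two edges are blue and
the colors alternate from then on. Each type has at most one edge of each
color.

Online, the first impression of a type {\em tries} the ad at the end of the
type's blue edge, and the second tries the ad at the end of its red edge,
whenever these edges exist. An impression that tries an unused ad is assigned
to it. All other impressions are discarded.

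\subsection{Performance of the Algorithm.}

\begin{lemma}\label{lem:alg}
$\Ex[\ALG]\ge\frac12(1-\frac2{e^2})|H|+\frac{p}{e^2}-O(1)$. If $p=0$, equality
holds up to $O(1)$.
\end{lemma}

\begin{proof}
An ad stays unused exactly when it is never tried, that is, when $N_i=0$ for
its blue neighbors and $N_i\le1$ for its red neighbor, if any. Define the
{\em surplus} of an ad as its probability of being used, minus
$\frac12(1-\frac2{e^2})$ for each of its edges in $H$. The table lists the
possible colors at an ad of $H$. Its last two columns are correct up to
$O(1/n)$, which contributes $O(1)$ over all such ads.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{colors}&\Pr[\text{unused}]&\text{limit}&\text{surplus}\\\hline
\mathrm{BR}&(1-\frac2n)^n+(1-\frac2n)^{n-1}&2/e^2&0\\
\mathrm{BB}&(1-\frac2n)^n&1/e^2&\frac1{e^2}\approx0.135\\
\mathrm{B}&(1-\frac1n)^n&1/e&\frac12-\frac1e+\frac1{e^2}\approx0.267\\
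\mathrm{R}&(1-\frac1n)^n+(1-\frac1n)^{n-1}&2/e&
 \frac12-\frac2e+\frac1{e^2}\approx-0.100
\end{array}
\]
All ads on a cycle are BR. Besides its BR ads, a path has either one BB ad, or
one B ad and at most one R ad. So each cycle has total surplus $0$, and each
path has total surplus at least $1/e^2$.
\end{proof}

\subsection{Bounding the Optimum.}

\begin{lemma}\label{lem:opt}
$\Ex[\OPT]\le\frac13(2-\frac1e)|H|+\frac p5+O(1)$.
\end{lemma}

\begin{proof}
Fix a maximum matching for each arrival sequence, and let $x_{ai}$ be the
probability that it gives ad $a$ an impression of type $i$. An ad is matched
at most once. A type $i$ is matched at most $N_i$ times, and $\Ex[N_i]=1$. An
edge can be used only if its type arrives. Hence
\begin{equation}\label{eq:x}
 |x|=\Ex[\OPT],\qquad x(v)\le1\ \text{ for every vertex }v,\qquad
 0\le x_{ai}\le q .
\end{equation}

\step{The weights}
Number the edges of a component of $H$ in order as $1,\dots,\ell$, and let
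$x_1,\dots,x_\ell$ be their $x$-values. Starting from a number
$w_0\in[1-q,q]$, give edge $j$ the weight
\begin{equation}\label{eq:w}
 w_j=\max\{x_j,\;1-w_{j-1}\}.
\end{equation}
By induction every $w_j$ lies in $[1-q,q]$. On a path take $w_0=\frac12$. On a
cycle choose $w_0$ so that $w_\ell=w_0$, which makes~\eqref{eq:w} hold all the
way around. This is possible because $w_0\mapsto w_\ell$ is a continuous map
of an interval $[1-q,q]$ into itself, and so has a fixed point. Edges outside
$H$ get weight $0$.

\step{The weights bound the optimum}
We claim that $y=\mathbf 1_H+x-w$ is a flow. Its entries lie in $[0,1]$, since
$x_j\le w_j\le1$ on $H$ and $y=x$ elsewhere. At a vertex with at most one edge
of $H$, we have $y(v)\le1+x(v)\le2$. At a vertex with two, \eqref{eq:w} gives
$w(v)\ge1\ge x(v)$, so again $y(v)\le2$. Now~\eqref{eq:max} says that
$|H|+|x|-|w|\le|H|$, that is,
\begin{equation}\label{eq:exchange}
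 \Ex[\OPT]\le|w| .
\end{equation}

\step{Three consecutive edges weigh at most $1+q$}
Consider the edges $j-1$, $j$, $j+1$. If $w_{j-1}+w_j\ne1$, then $w_j=x_j$. In
that case $x_{j+1}\le1-x_j=1-w_j$ by~\eqref{eq:x}, and so $w_j+w_{j+1}=1$.
Either way, two of the three weights add up to $1$, and the third is at most
$q$.

\medskip
On a cycle, averaging over all triples of consecutive edges bounds the total
weight by $\frac{1+q}3\,\ell$. A path splits into such triples and at most two
further edges, each of weight at most $q=\frac{1+q}3+\frac{2q-1}3$. Therefore
\[
 |w|\le\tfrac{1+q}3\,|H|+\tfrac{4q-2}3\,p
 =\tfrac13(2-\tfrac1e)\,|H|+\tfrac13(2-\tfrac4e)\,p+O(1).
\]
Since $\frac13(2-\frac4e)\approx0.176<\frac15$, the lemma follows
from~\eqref{eq:exchange}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
We have $\alpha\cdot\frac13(2-\frac1e)=\frac12(1-\frac2{e^2})$ and
$\alpha/5<0.135<1/e^2$. So Lemmas~\ref{lem:alg} and~\ref{lem:opt} give, for an
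absolute constant $C$,
\begin{equation}\label{eq:mean}
 \Ex[\ALG]\ge\alpha\,\Ex[\OPT]-C .
\end{equation}
The value $\ALG$ is the number of distinct ads tried, and the tries depend
only on the counts $N_i$. Deleting one impression removes at most one try, so
it lowers $\ALG$ by $0$ or $1$. It also lowers $\OPT$ by $0$ or $1$. Hence
changing the type of one impression changes each of them by at most $1$.
Fact~\ref{fact:mcd}, applied to $\ALG-\alpha\,\OPT$ with $d=2$, shows that for
every $\delta>0$,
\[
 \Pr\bigl[\ALG\le\alpha\,\OPT-C-\delta n\bigr]\le e^{-\delta^2n/2}.
\]
Fix $c>0$, put $\delta=\epsilon c/2$, and let $n\ge C/\delta$. Outside the
event above, $\OPT\ge cn$ implies
$\ALG\ge\alpha\,\OPT-\epsilon cn\ge(\alpha-\epsilon)\OPT$. This proves the
guarantee,\footnote{If the hypothesis is read as $\Ex[\OPT]\ge2cn$, then
$\OPT\ge cn$ with probability $1-e^{-\Omega(n)}$ by Fact~\ref{fact:mcd}, and
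the same conclusion holds.} and it remains to show tightness.

\subsection{Tightness of the Analysis.}
We use the instance and the flow of~\cite{FMMM}. Take $k$ disjoint $6$-cycles
and {\em mark} two opposite vertices on each, one an ad and the other a type.
The unmarked vertices of a cycle span two disjoint edges, which we call
{\em plain}. Add $k$ new ads, each adjacent to all marked types, and $k$ new
types, each adjacent to all marked ads. There are $n=4k$ equally likely types.

Every edge either meets one of the $2k$ marked vertices or is one of the $2k$
plain edges, so no flow has value more than $2\cdot2k+2k=6k$. TSM may thus take
$H$ to be the union of the cycles. By Lemma~\ref{lem:alg},
\[
 \Ex[\ALG]=3k(1-\tfrac2{e^2})+O(1).
\]

Offline, we can give up to $k$ impressions of marked types to the new ads,
give up to $k$ impressions of new types to the marked ads, and use every plain
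edge whose type arrives. These three matchings are vertex-disjoint. Each of
the first two has size $\min\{N,k\}$ for a binomial variable $N$ with mean $k$
and variance at most $k$, and
$\Ex[\min\{N,k\}]\ge k-\Ex|N-k|\ge k-\sqrt k$. Hence
\[
 \Ex[\OPT]\ge2k-2\sqrt k+2kq=2k(2-\tfrac1e)-O(\sqrt k).
\]
By Fact~\ref{fact:mcd}, with probability $1-o(1)$ both $\ALG$ and $\OPT$ are
within $n^{2/3}$ of their means, and then
\[
 \frac{\ALG}{\OPT}\le\frac{3(1-\frac2{e^2})}{2(2-\frac1e)}+o(1)=\alpha+o(1).
\]
The ratio never exceeds $1$, so its expectation is at most $\alpha+o(1)$. This
completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}

\noindent{\bf Approximate flows.}
The maximality of $H$ enters the guarantee only in~\eqref{eq:exchange}. If TSM
is run with an integral flow whose value is $\Delta$ below the maximum, that
inequality becomes $\Ex[\OPT]\le|w|+\Delta$. The same proof then gives
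$\Ex[\ALG]\ge\alpha(\Ex[\OPT]-\Delta)-C$.

\medskip
\noindent{\bf A stronger benchmark.}
The proof of Lemma~\ref{lem:opt} uses nothing about $x$ beyond the
inequalities in~\eqref{eq:x}. So~\eqref{eq:mean} remains true when $\Ex[\OPT]$
is replaced by the largest value of a fractional matching of $G$ with all
entries at most $q$.

\end{document}
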